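\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\Tb}{\mathbb T}
\newcommand{\Rb}{\mathbb R}
\newcommand{\Cb}{\mathbb C}
\newcommand{\Nb}{\mathbb N}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\Hb}{\mathbb H}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Rc}{\mathcal R}
\newcommand{\LL}{\Lambda}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title[Critically dissipated primitive equations]{On the well-posedness threshold and blowup for the critically dissipated primitive equations}
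\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional primitive equations with the critical dissipation $\nu(-\Delta)^{1/2}$ or $\nu(-\Delta_h)^{1/2}$. Let $\Gamma(V_0)$ be the largest Kelvin--Helmholtz growth rate, per unit wave number, among the vertical profiles of the initial velocity $V_0$. For integers $m\geq4$, we prove local well-posedness in $H^m$ when $\Gamma(V_0)<\nu$, for data of any size, and we show that generic data with $\Gamma(V_0)>\nu$ have no $H^m$ solution on any time interval. For isotropic dissipation without rotation, we construct an analytic datum with $\Gamma(V_0)<\nu$ whose solution is unique among smooth solutions and blows up in finite time. Global regularity therefore fails at the critical exponent, even for data near which the problem is locally well-posed. The proofs rest on commutator estimates that give a closed equation for the vertical velocity in a negative Sobolev norm.
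\end{abstract}

\maketitle

\section{Introduction}

In this paper, we find the sharp condition for local well-posedness, and prove finite time blowup, for the primitive equations (PE) with dissipation of order one on $\Tb^3=\Rb^3/\Zb^3$:
\begin{align}\label{PE}
\begin{split}
&\pa_tV+V\cdot\nabla_hV+w\pa_zV+f_0V^\perp+\nabla_hp=-\nu\LL_\kappa V,\\
&\pa_zp=0,\\
&\nabla_h\cdot V+\pa_zw=0.
\end{split}
\end{align}
The unknowns are the horizontal velocity $V$, the vertical velocity $w$ and the pressure $p$. They depend on time, on $x=(x_1,x_2)$ and on $z$. We write $\nabla_h=(\pa_1,\pa_2)$ for the gradient in $x$. The constants $\nu>0$ and $f_0\in\Rb$ are the viscosity and the Coriolis parameter, and
\[
\LL_\kappa=(-\Delta_h-\kappa\pa_z^2)^{1/2},\qquad\kappa\in\{0,1\}.
\]
Thus $\kappa=1$ gives isotropic dissipation and $\kappa=0$ gives horizontal dissipation. We require $V$ to be even and $w$ to be odd in $z$.

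With second order dissipation, the 3D PE have global strong solutions \cite{CT,Ko}, and horizontal viscosity alone is enough \cite{CLT}. Without dissipation, certain shear flows have Kelvin--Helmholtz modes that grow at a rate proportional to the horizontal wave number. This makes the inviscid system ill-posed in Sobolev spaces \cite{Re,HN}. It is locally solvable for analytic data \cite{KTVZ} and for convex profiles in 2D \cite{Br,MW}, and its solutions can become singular \cite{CINT,Wo,CIL}.

Dissipation of order $s$ competes with these modes on equal terms when $s=1$. For the 2D system with horizontal dissipation, Abdo, Lin and Tan \cite{ALT} proved ill-posedness for $s<1$ and local well-posedness for $s>1$. Global regularity was obtained for $s\geq6/5$ in \cite{ALT}, for $s\geq s_0\approx1.11$ by Tan and Ye \cite{TY}, and for all $s>1$ by Lin and Tan \cite{LT}. At $s=1$, it is shown in \cite{ALT} that small data give global solutions and that the problem is ill-posed near some large shear flows. The smallness condition was reduced in \cite{TY} to one on $\|\pa_zV_0\|_{L^\infty}$. In 3D, Hu, Lin and Liu \cite{HLL} constructed local solutions in $H^\sigma$, $\sigma>3$, with isotropic dissipation and transport noise. Their data are arbitrary for $1<s<2$ and small for $s=1$.

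These works leave two questions at the critical exponent. The first is which data are admissible, since the existence results need smallness and the instability results concern particular shear flows. The second is whether a smooth solution can break down. For the Burgers and surface quasi-geostrophic equations with critical dissipation it cannot \cite{KNS,KNV,CV}. The 2D version of \eqref{PE} resembles these equations, in that the scale invariant quantity $\|\pa_zV\|_{L^\infty}$ obeys a maximum principle. The known blowup proofs for the inviscid PE restrict the equation to a vertical line, which a nonlocal dissipation does not allow.

We answer both questions. Theorem~\ref{t.threshold} shows that local solvability is decided by comparing $\nu$ with a growth rate $\Gamma(V_0)$, which is computed from the vertical profiles of $V_0$. The well-posed set $\{\Gamma<\nu\}$ is open and contains arbitrarily large data. Theorem~\ref{t.blowup} gives a datum in this set, for $\kappa=1$ and $f_0=0$, which has no global smooth solution. To our knowledge, this is the first blowup result for the unforced PE with dissipation of order one from data near which the problem is well-posed in Sobolev spaces.

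\medskip
\noindent\textbf{Challenges and main ideas.} In the linearized equation for a perturbation $u$, the term $w(u)\pa_zV$ has the same order as the dissipation and has no sign. An energy estimate controls it only when $V$ is small. We estimate instead the weaker quantity $\psi=-(1-\Delta_h)^{-1/2}w(u)$. Up to errors that are bounded by $\|u\|_{L^2}$, it solves a closed system (Lemma~\ref{l.reduced})
\[
\pa_t\psi+\nu\LL_0\psi+A_{V_1}\pa_1\psi+A_{V_2}\pa_2\psi=0,
\]
where each $A_{V_j}$ is a bounded operator in the variable $z$. The pressure disappears, and vertical transport and vertical dissipation are among the errors. This system is parabolic exactly when $\Gamma(V)<\nu$. The half derivative that it gains is what the energy estimate for $u$ needs. A pointwise spectral condition plays a related role in the work of Han-Kwan and Rousset \cite{HR} on Vlasov equations. When $\Gamma>\nu$, we test the system against wave packets, in the spirit of M\'etivier \cite{Me}.

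For blowup, we first show that dissipation can destabilize a shear flow. It removes fine oscillations that weaken the Kelvin--Helmholtz instability, and so carries $\Gamma$ upward through $\nu$. We then prescribe a rough value of the unstable mode at a final time and solve for it backward. This idea comes from the work of Duchon and Robert \cite{DR} and of Caflisch and Orellana \cite{CO} on vortex sheets. Here the mode is first damped and later amplified, so the radius of analyticity first grows and then shrinks to zero.

The last difficulty is uniqueness. The solution enters the ill-posed region before it blows up, so another smooth solution might branch off and survive. We exclude this with a Carleman estimate of Calder\'on type \cite{Ca,Ho}. The required sign condition holds because $\Gamma$ crosses $\nu$ with positive speed.

\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{s.pre} fixes notation and states the two theorems. They are proved in Sections~\ref{s.threshold} and~\ref{s.blowup}. Section~\ref{s.remarks} gives examples of admissible large data and lists what remains open. Appendix~\ref{s.aux} contains auxiliary lemmas, and Appendix~\ref{s.comm} contains the commutator estimates and the equation for $\psi$.

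\section{Preliminaries and the main results}\label{s.pre}

Constants denoted by $C$ may depend on $\nu$ and $f_0$. Subscripts record further dependence. The complex conjugate of $c$ is $c^*$.

\subsection{Functional settings}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and inner product, and $\|\cdot\|_s$ for the $H^s$ norm. Horizontal frequencies are $k\in2\pi\Zb^2$, and vertical ones are $n\in2\pi\Zb$. We also use the horizontal norms
\[
|\phi|_s=\|J^s\phi\|,\qquad J=(1-\Delta_h)^{1/2}.
\]
Let $H=L^2((0,1);\Cb)$. For $\phi\in H$, set
\[
\overline\phi=\int_0^1\phi\,dz,\qquad I\phi(z)=\int_0^z(\phi-\overline\phi)\,dz'.
\]
The operator $I$ is compact on $H$ and annihilates constants. It maps $\cos nz$ to $n^{-1}\sin nz$ for $n\neq0$. If $\phi(0)=\phi(1)=0$, then $I\pa_z\phi=\phi$.

Let $\Hb^m$ be the space of fields $V\in H^m(\Tb^3;\Rb^2)$ that are even in $z$ and satisfy $\nabla_h\cdot\overline V=0$. Define
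\[
w(V)=-I\nabla_h\cdot V,\qquad Q(V,u)=V\cdot\nabla_hu+w(V)\pa_zu,\qquad \Pc u=u-\nabla_h\Delta_h^{-1}\nabla_h\cdot\overline u .
\]
Then $I\Pc=I$, and \eqref{PE} is equivalent to
\begin{equation}\label{e.PE}
\pa_tV+\nu\LL_\kappa V+\Pc\big(Q(V,V)+f_0V^\perp\big)=0.
\end{equation}

\subsection{The growth rate}
For a bounded real function $U$ on $(0,1)$, consider the hydrostatic dispersion function \cite{Re}
\[
F_U(c)=\int_0^1\frac{dz}{(U(z)-c)^2},\qquad\im c>0.
\]
Let $\gamma(U)$ be the largest imaginary part of a zero of $F_U$, with $\gamma(U)=0$ if there is no zero. For a continuous field $V$, define
\[
\Gamma(V)=\max_{x\in\Tb^2,\ \xi\in S^1}\gamma\big(\xi\cdot V(x,\cdot)\big).
\]
By Lemma~\ref{l.spec}, $\Gamma$ is continuous for the uniform norm and homogeneous of degree one. Hence $\{\Gamma<\nu\}$ and $\{\Gamma>\nu\}$ are open in $\Hb^m$ for $m\geq2$, and their union is dense.

For $U\in C^1[0,1]$, the corresponding operator on $H$ is
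\begin{equation}\label{e.A}
A_U\phi=U\phi-2I(U'\phi).
\end{equation}
It is linear in $U$, and $\|A_U\|\leq C\|U\|_{C^1}$. Its nonreal spectrum consists of the zeros of $F_U$ and their conjugates, again by Lemma~\ref{l.spec}.

\subsection{Notion of solutions}
\begin{definition}
Let $m\geq4$ be an integer. An $H^m$ solution on $[0,T]$ with datum $V_0$ is a function $V\in L^\infty(0,T;\Hb^m)$ that satisfies \eqref{e.PE} in the sense of distributions, with $V(0)=V_0$. It is a smooth solution if it also belongs to $C^\infty([0,T]\times\Tb^3)$.
\end{definition}
By the equation, an $H^m$ solution is Lipschitz in time with values in $H^{m-1}\subset C^1$. In particular, its initial value is well defined.

\subsection{Main results}
\begin{theorem}\label{t.threshold}
Let $\kappa\in\{0,1\}$, $\nu>0$, $f_0\in\Rb$, and let $m\geq4$ be an integer.
\begin{enumerate}
\item[(1)] Every $V_\circ\in\Hb^m$ with $\Gamma(V_\circ)<\nu$ has a neighborhood $\mathcal O\subset\Hb^m$ and a time $T>0$ such that each $V_0\in\mathcal O$ has exactly one $H^m$ solution $V$ on $[0,T]$. The map $V_0\mapsto V$ is continuous from $\mathcal O$ to $C([0,T];\Hb^m)$, and $V$ is smooth if $V_0$ is smooth.
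\item[(2)] The set of $V_0\in\Hb^m$ that satisfy $\Gamma(V_0)>\nu$ and have an $H^m$ solution on some interval $[0,T]$, $T>0$, is meagre in $\Hb^m$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t.blowup}
Let $\kappa=1$, $\nu>0$ and $f_0=0$. There are a real analytic datum $V_0$ with $\Gamma(V_0)<\nu$, a time $T<\infty$, and a solution $V\in C^\infty([0,T)\times\Tb^3)$ of \eqref{PE} with this datum, such that
\[
\sup_{t<T}\|V(t)\|_{C^1}<\infty,\qquad\lim_{t\uparrow T}\|\pa_1^2V(t)\|_{L^\infty}=\infty.
\]
Every smooth solution with datum $V_0$ agrees with $V$ on their common interval of existence. In particular, no smooth solution with this datum exists on $[0,T]$.
\end{theorem}

\section{Proof of the well-posedness threshold}\label{s.threshold}

We prove a linear estimate in Section~\ref{s.linear}. The two parts of Theorem~\ref{t.threshold} follow in Sections~\ref{s.lwp} and~\ref{s.nonexist}.

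\subsection{Analysis of the linearized system}\label{s.linear}
Let $V$ take values in $\Hb^4$ with $\|V(t)\|_4\leq R$, and let $\eps\in[0,1]$. For $u$ with values in $\Hb^0$ and a source $f$ that is even in $z$, consider
\begin{equation}\label{e.lin}
\pa_tu+\nu\LL_\kappa u-\eps\Delta u+\Pc\big(Q(V,u)+w(u)\pa_zV\big)=\Pc f.
\end{equation}
Set $\psi=-J^{-1}w(u)$, so that $\|\psi\|\leq C\|u\|$. Lemma~\ref{l.reduced} gives
\begin{equation}\label{e.psi}
\pa_t\psi+\nu\LL_0\psi-\eps\Delta_h\psi+\sum_{j=1}^2A_{V_j}\pa_j\psi=h,\qquad \|h\|\leq C_R\|u\|+C\|f\|+\eps\|\pa_zu\|.
\end{equation}
Here $A_{V_j}$ is the operator \eqref{e.A} for the profile $V_j(t,x,\cdot)$.

Suppose that $u\in L^\infty_t\Hb^2$ and $f\in L^2_tL^2$. Since $(V,w(V))$ is divergence-free, $\langle Q(V,u),u\rangle=0$. By \eqref{e.mult},
\[
|\langle w(u)\pa_zV,u\rangle|\leq|\psi|_{1/2}\,|\pa_zV\cdot u|_{1/2}\leq|\psi|_{1/2}\big(\|\pa_zV\|_{L^\infty}|u|_{1/2}+C_R\|u\|\big).
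\]
We test \eqref{e.lin} with $u$ and absorb $|u|_{1/2}$ into the dissipation. This gives
\begin{equation}\label{e.energy}
\|u(t)\|^2+\eps\int_0^t\|\nabla u\|^2\leq\|u(0)\|^2+C_1\int_0^t|\psi|_{1/2}^2+C_R\int_0^t\big(\|u\|^2+\|f\|^2\big),
\end{equation}
where $C_1$ depends only on $\nu$ and $\sup_t\|V\|_{C^1}$.

\begin{proposition}\label{p.linear}
Let $V_\circ\in\Hb^4$ satisfy $\Gamma(V_\circ)<\nu$. There are $\delta_0,\eps_0>0$ and $C_0\geq1$, depending only on $V_\circ$ and $\nu$, with the following property. Assume that $0\leq\eps\leq\eps_0$ and that
\begin{equation}\label{e.close}
\|V(t)-V_\circ\|_{C^1}\leq\delta_0,\qquad\|V(t)\|_4\leq R\qquad\text{on }[0,T].
\end{equation}
Then every solution $u\in L^\infty(0,T;\Hb^2)$ of \eqref{e.lin} satisfies
\[
\|u(t)\|^2\leq C_0\|u(0)\|^2+C_R\int_0^t\big(\|u\|^2+\|f\|^2\big).
\]
The constant $C_R$ may also depend on $V_\circ$.
\end{proposition}

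\begin{proof}
The operators $M_x(\xi)=\nu+iA_{\xi\cdot V_\circ(x,\cdot)}$, with $x\in\Tb^2$ and $\xi\in S^1$, form a compact set. Their spectra lie in $\{\re\lambda\geq\nu-\Gamma(V_\circ)\}$. Let $K$ be the constant that Lemma~\ref{l.semigroup} assigns to this set. We will choose $\delta_0\leq1$ in terms of $K$.

Take a finite smooth partition of unity $\{\chi_i\}$ on $\Tb^2$, points $x^i$, and smooth functions $0\leq\widetilde\chi_i\leq1$ equal to one on $\operatorname{supp}\chi_i$, such that
\[
\|V_\circ(x,\cdot)-V_\circ(x^i,\cdot)\|_{C^1_z}\leq\delta_0\qquad\text{on }\operatorname{supp}\widetilde\chi_i .
\]
By \eqref{e.psi}, the function $\phi=\chi_i\psi$ solves
\[
\pa_t\phi+\LL_0M_{x^i}(D)\phi-\eps\Delta_h\phi=-\sum_jB_j\pa_j\phi+h_i,\qquad B_j=\widetilde\chi_i\big(A_{V_j}-A_{V_{\circ,j}(x^i,\cdot)}\big).
\]
The source $h_i$ consists of $\chi_ih$ and the commutators with $\chi_i$. By Lemma~\ref{l.comm},
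\[
\|h_i\|\leq C_R\|u\|+C\|f\|+C_{V_\circ}\eps\|\nabla u\|.
\]
Since $\sup_x\|B_j\|\leq C\delta_0$, estimate \eqref{e.mult} gives
\[
|B_j\pa_j\phi|_{-1/2}\leq C\delta_0|\phi|_{1/2}+C_R\|\phi\|.
\]
We apply Lemma~\ref{l.semigroup} and choose $\delta_0$ small enough to absorb the first term. Summing over $i$, we find
\[
\int_0^t|\psi|_{1/2}^2\leq C_{V_\circ}\Big(\|u(0)\|^2+\eps^2\int_0^t\|\nabla u\|^2\Big)+C_R\int_0^t\big(\|u\|^2+\|f\|^2\big).
\]
Insert this into \eqref{e.energy}. The term with $\eps^2$ is absorbed if $C_1C_{V_\circ}\eps_0\leq1$.
\end{proof}

\subsection{Existence, uniqueness and continuous dependence}\label{s.lwp}

\begin{proof}[Proof of Theorem~\ref{t.threshold}(1)]
For integers $s$ we use the norm $\|V\|_s^2=\sum_{|\alpha|\leq s}\|\pa^\alpha V\|^2$.

\medskip
\noindent\textbf{Step 1: Smooth data.} Let $R_0=\|V_\circ\|_4+1$ and $R=2\sqrt{C_0}R_0$. Let $V_0$ be smooth, with $\|V_0\|_4\leq R_0$ and $\|V_0-V_\circ\|_{C^1}\leq\delta_0/4$. Add $-\eps\Delta V$ to the left side of \eqref{e.PE}, where $0<\eps\leq\eps_0$. The result is a semilinear heat equation, and
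\[
\|Q(V,V)\|_{s-1}\leq C_s\|V\|_4\|V\|_s\qquad(s\geq4).
\]
It therefore has a smooth solution $V=V^\eps$ for as long as the $H^4$ norm is bounded.

Consider an interval on which \eqref{e.close} holds, and let $|\alpha|\leq s$, $s\geq4$. We have $\|\nabla w(V)\|_{L^\infty}+\|V\|_{C^2}\leq C\|V\|_4$ and $\|w(V)\|_{s-1}\leq C\|V\|_s$. The Leibniz rule and Moser's product estimate then give
\begin{equation}\label{e.moser}
\big\|\pa^\alpha Q(V,V)-Q(V,\pa^\alpha V)-\pa^\alpha w(V)\,\pa_zV\big\|\leq C_s\|V\|_4\|V\|_s .
\end{equation}
If $\pa^\alpha$ is purely horizontal, then $u=\pa^\alpha V$ solves \eqref{e.lin} with $\|f\|\leq C_{R,s}\|V\|_s$, and Proposition~\ref{p.linear} applies. If $\pa^\alpha$ contains $\pa_z$, it annihilates the pressure. Also $\|\pa^\alpha w(V)\|\leq C\|V\|_s$, because $\pa_zw=-\nabla_h\cdot V$. The plain energy estimate then applies. Summing over $\alpha$ and using Gr\"onwall's inequality, we get
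\begin{equation}\label{e.tame}
\|V(t)\|_s^2\leq C_0e^{C_{R,s}t}\|V_0\|_s^2 .
\end{equation}
Moreover $\|\pa_tV\|_2\leq C_R$, so interpolation gives $\|V(t)-V_0\|_{C^1}\leq C_Rt^{1/2}$.

A continuity argument now yields $T>0$, independent of $\eps$ and $V_0$, such that \eqref{e.close} holds on $[0,T]$ with $\delta_0/2$ in place of $\delta_0$. We let $\eps\to0$ and use the Arzel\`a--Ascoli theorem. This produces a smooth solution of \eqref{e.PE} with the same bounds.

\medskip
\noindent\textbf{Step 2: Differences.} If $V^1$ and $V^2$ are $H^4$ solutions, then $d=V^1-V^2$ solves \eqref{e.lin} with
\begin{equation}\label{e.diff}
\eps=0,\qquad V=\tfrac12(V^1+V^2),\qquad f=-d\cdot\nabla_hV-f_0d^\perp .
\end{equation}
As long as both solutions stay within $\delta_0$ of $V_\circ$ in $C^1$, Proposition~\ref{p.linear} gives
\begin{equation}\label{e.lip}
\|d(t)\|\leq C\|d(0)\|,
\end{equation}
where $C$ depends on their $H^4$ bounds. Solutions are continuous in time with values in $C^1$. So a solution that stays within $\delta_0/2$ of $V_\circ$ is the only $H^4$ solution with its datum.

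\medskip
\noindent\textbf{Step 3: Data in $\Hb^m$.} We use the frequency envelope form \cite{IT} of the Bona--Smith argument. Let $S_j$ be the projection onto frequencies of size at most $2^j$, with $S_{-1}=0$. Choose $\mathcal O$ and $j_0$ so that Step~1 applies to $S_jV_0$ for all $V_0\in\mathcal O$ and $j\geq j_0$. Call the solution $V^j$, and put
\[
c_j=\sum_{i\geq0}2^{-|i-j|}\|(S_i-S_{i-1})V_0\|_m .
\]
Then $(c_j)\in\ell^2$. By \eqref{e.tame} and \eqref{e.lip}, the differences $d_j=V^{j+1}-V^j$ satisfy
\[
\|d_j\|\leq C2^{-jm}c_j,\qquad\|d_j\|_{m+1}\leq C2^jc_j .
\]
Hence $\|(S_i-S_{i-1})d_j\|_m\leq C2^{-|i-j|}c_j$, and so
\[
\sup_{t\leq T}\Big\|\sum_{j\geq l}d_j\Big\|_m^2\leq C\sum_{j\geq l}c_j^2 .
\]
Thus $V^j$ converges in $C([0,T];\Hb^m)$ to a solution, uniformly for $V_0$ in compact subsets of $\mathcal O$. Each map $V_0\mapsto V^j$ is continuous into this space, by interpolation between \eqref{e.lip} and \eqref{e.tame}. The limit map is therefore continuous. Uniqueness follows from Step~2, and \eqref{e.tame} for all $s$ shows that smooth data give smooth solutions.
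\end{proof}

\subsection{Non-existence above the threshold}\label{s.nonexist}

\begin{proof}[Proof of Theorem~\ref{t.threshold}(2)]
For $l\in\Nb$, let $E_l$ be the set of data that have an $H^m$ solution on $[0,1/l]$ with $\sup_t\|V\|_m\leq l$. It is closed in $\Hb^m$ by the Arzel\`a--Ascoli theorem. It suffices to show that no $V_\circ$ with $\Gamma(V_\circ)>\nu$ is an interior point of $E_l$. Suppose that one is.

Choose $x^0\in\Tb^2$ and $k_0\in2\pi\Zb^2\setminus\{0\}$, and set $\xi=k_0/|k_0|$ and $U=\xi\cdot V_\circ(x^0,\cdot)$. Since $\gamma$ is continuous, we can make this choice so that $F_U$ has a zero $c$ with $\im c>\nu$. Let $\ell$ be the functional of Lemma~\ref{l.spec}, so that $\ell A_U=c\ell$. Fix a real $\varphi\in C_c^\infty(\Rb^2)$ with $\|\varphi\|=1$. For large $N\in\Nb$, define on $\Tb^2$
\[
\phi_N(x)=N^{1/2}\varphi\big(N^{1/2}(x-x^0)\big)e^{iNk_0\cdot x}.
\]
Then $\|\phi_N\|=1$. By Plancherel's theorem,
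\begin{equation}\label{e.packet}
\|(\LL_0-N|k_0|)\phi_N\|+\|(\nabla_h-iNk_0)\phi_N\|\leq CN^{1/2}.
\end{equation}
Write $\pa=\xi\cdot\nabla_h$, and consider the linear functional
\[
\alpha_N[V]=\big\langle\ell\,J^{-1}I\nabla_h\cdot\pa^mV,\ \phi_N\big\rangle_{L^2(\Tb^2)} .
\]
We claim that
\begin{equation}\label{e.constraint}
|\alpha_N[V_0]|\leq CN^{-1/2}\qquad\text{if }V_0\in E_l\text{ and }\|V_0-V_\circ\|_{C^1}\leq N^{-1/2}.
\end{equation}

Let $V$ be a solution with datum $V_0$ as in the definition of $E_l$. By \eqref{e.moser}, $u=\pa^mV$ solves \eqref{e.lin} with $\eps=0$, and $u$ and $f$ are bounded in $L^\infty_tL^2$. So \eqref{e.psi} holds with $\psi$ and $h$ bounded in $L^\infty_tL^2$. On the support of $\phi_N$ we have
\[
\|\xi\cdot V(t,x,\cdot)-U\|_{C^1_z}\leq C(N^{-1/2}+t).
\]
Apply $\ell$ to \eqref{e.psi}, pair with $\phi_N$, and move the horizontal derivatives onto $\phi_N$. By \eqref{e.packet}, the bounded function $\alpha(t)=\alpha_N[V(t)]$ satisfies
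\[
\big|\alpha'+N|k_0|(\nu+ic)\alpha\big|\leq C(N^{1/2}+Nt).
\]
The number $b=|k_0|(\im c-\nu)$ is positive. Integrating backward from $t=1/l$ gives
\[
|\alpha(0)|\leq Ce^{-bN/l}+C\int_0^\infty e^{-bNt}(N^{1/2}+Nt)\,dt\leq CN^{-1/2},
\]
which is \eqref{e.constraint}.

The kernel $U'(U-c)^{-3}$ of $\ell$ is odd in $z$ and not identically zero. Hence there is a smooth, real, odd, periodic function $G$ with $\ell G\neq0$. The fields
\[
Z_N=N^{-m}(\re\phi_N)\,G'(z)\,\xi
\]
are bounded in $\Hb^m$, and $\|Z_N\|_{C^1}\leq CN^{-5/2}$. For a small fixed $\delta>0$ and all large $N$, both $V_\circ$ and $V_\circ+\delta Z_N$ satisfy the hypotheses of \eqref{e.constraint}. Therefore $\alpha_N[Z_N]\to0$. On the other hand,
\[
\alpha_N[Z_N]=N^{-m}(\ell G)\,\langle J^{-1}\pa^{m+1}\re\phi_N,\phi_N\rangle\longrightarrow\tfrac12\,i^{m+1}|k_0|^m\,\ell G\neq0 .
\]
This contradiction completes the proof.
\end{proof}

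\section{Proof of finite time blowup}\label{s.blowup}

In this section $\kappa=1$ and $f_0=0$. We find a shear flow that crosses the threshold, construct a singular solution near it, and prove that this solution is unique.

\subsection{A shear flow that crosses the threshold}
Let $e_1=(1,0)$. If $U(t,z)$ is even in $z$ and $\pa_tU+\nu|\pa_z|U=0$, then $Ue_1$ solves \eqref{PE}.

\begin{lemma}\label{l.shear}
There is such a $U$, real analytic and defined for $t$ near $0$, with the following properties. The function $F_{U(t)}$ has a simple zero $c(t)$, depending smoothly on $t$, with
\[
\im c(0)=\nu,\qquad\im c'(0)>0 .
\]
All its other zeros have imaginary part less than $\nu/2$.
\end{lemma}

\begin{proof}
Let $S(z)=\operatorname{sgn}\cos2\pi z$. Then
\[
F_S(c)=\frac{1+c^2}{(1-c^2)^2},\qquad F_S'(i)=\frac i2,\qquad F_S''(i)=-\frac32,
\]
and $i$ is the only zero in the upper half plane. For small $\theta>0$ and a large even integer $L$, put
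\[
U^t=e^{-t|\pa_z|}\big(S+\theta\cos2\pi Lz\big),\qquad0\leq t\leq L^{-1/2}.
\]
These functions are bounded by $2$ and are uniformly close to $S$ in $L^1$. By \eqref{e.Fcont}, Lemma~\ref{l.spec}(a) and Rouch\'e's theorem, $F_{U^t}$ has exactly one zero $c^t$ with $\im c^t\geq1/4$. This zero is simple and close to $i$. It is continuous for $t\geq0$ and smooth for $t>0$.

Each of the two layers of $S$ contains a whole number of periods of $\cos2\pi Lz$. Thus $F_{U^0}$ does not depend on $L$, and near $i$ it equals
\[
\frac1{2\pi}\int_0^{2\pi}F_S(c-\theta\cos s)\,ds=F_S(c)+\frac{\theta^2}4F_S''(c)+O(\theta^4).
\]
It follows that $c^0=i-\frac34i\theta^2+O(\theta^4)$. Fix $\theta$ so small that $\im c^0<1$.

At $t=L^{-1/2}$ we have $U^t\to S$ in $L^1$ as $L\to\infty$, and hence $c^t\to i$. For large $L$, the mean value theorem gives a time $t_*\in(0,L^{-1/2})$ at which $\im c^t$ has positive derivative. The function $U(t)=\nu(\im c^{t_*})^{-1}U^{t_*+\nu t}$ has the required properties.
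\end{proof}

We fix this $U$. Let $r(t)$ and $\ell(t)$ be the eigenfunction and the functional that Lemma~\ref{l.spec} associates with $U(t)$ and $c(t)$. A subscript $\circ$ denotes the value at $t=0$. Let $\Pi_+$ and $\Pi_-$ be the spectral projections of $A_{U_\circ}$ at $c_\circ$ and $c_\circ^*$.

Fix a smooth $\chi\geq0$ on $S^1$, supported in $\{\xi_1>3/4\}$, with $\chi(e_1)=1$. Define
\begin{equation}\label{e.M}
M(\xi)=\nu+i\xi_1A_{U_\circ}+\nu\chi(\xi)\Pi_++\nu\chi(-\xi)\Pi_- .
\end{equation}
On the range of $\Pi_\pm$, this operator is a scalar with real part $\nu(1\mp\xi_1+\chi(\pm\xi))>0$. On the complementary spectral subspace, its spectrum lies in $\{\re\lambda\geq\nu/2\}$. So Lemma~\ref{l.semigroup} applies to $M$.

We work on the interval $[t_-,t_+]=[-\tau,3\tau]$, where $\tau>0$ is small in terms of $U$. We may assume that $\im c'\geq\frac12\im c'(0)$ on it. Note that
\[
\int_{t_-}^{t_+}(\im c-\nu)\,dt=4\tau^2\im c'(0)+O(\tau^3)>0 .
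\]
Hence we can fix $\eta\in(0,\tau)$ such that
\[
\rho(t)=\int_t^{t_+}\big(\im c(s)-\nu-\eta\big)\,ds
\]
is positive at $t_-$. The function $\rho$ is concave and vanishes at $t_+$, so it is positive on $[t_-,t_+)$. Also $|\rho'|\leq C\tau$, with $C$ depending only on $U$.

\subsection{Construction of a singular solution}
We look for $V=(U+v)e_1$ with $v=v(t,x_1,z)$, and we identify $v$ with $ve_1$. The equation for $v$ is
\begin{equation}\label{e.v}
\pa_tv+\nu\LL_1v+\Pc\big(U\pa_1v-U'I\pa_1v\big)=-\Pc Q(v,v),
\end{equation}
where $U'=\pa_zU$. On the Fourier modes $e^{ikx_1}$ with $k\neq0$, the projection $\Pc$ removes the vertical mean, so it equals $\pa_zI$.

Let $\sigma=9/4$ and $L_k=(k^2-\pa_z^2)^{1/2}$. For $k>0$, the weighted coefficient $y=e^{\rho k}\widehat v_k$ leads to the problem
\begin{equation}\label{e.mode}
\begin{split}
&\pa_ty+(\nu L_k-\rho'k)y+ik\,\pa_zI\big(Uy-U'Iy\big)=g,\\
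&Iy(t_-)\in\Cb\,r(t_-),\qquad\ell(t_+)Iy(t_+)=a_+ .
\end{split}
\end{equation}
Both $y$ and $g$ are even functions of $z$ with zero mean.

\begin{lemma}\label{l.mode}
If $\tau$ is small, there are $k_*$ and $C$ such that, for $k\geq k_*$, $a_+\in\Cb$ and $g\in L^2_tH^{\sigma-1/2}$, problem \eqref{e.mode} has a unique solution in $C_tH^\sigma\cap L^2_tH^{\sigma+1/2}$. It satisfies
\begin{equation}\label{e.modeest}
\sup_t\|L_k^\sigma y\|^2+\int\|L_k^{\sigma+1/2}y\|^2\leq C\Big(k^{2\sigma}|a_+|^2+\int\|L_k^{\sigma-1/2}g\|^2\Big).
\end{equation}
Here and in the proof, time integrals are over $[t_-,t_+]$.
\end{lemma}

\begin{proof}
We first prove \eqref{e.modeest}. The function $\psi=Iy$ solves
\[
\pa_t\psi+k\big(\nu-\rho'+iA_{U(t)}\big)\psi=h,\qquad h=Ig-\nu I(L_k-k)y .
\]
Since $0\leq\sqrt{k^2+n^2}-k\leq|n|$, we have $\|h\|\leq C(\|g\|+\|y\|)$. Put
\[
E=k^{-1}\int\big(\|g\|^2+\|y\|^2\big).
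\]
The scalar $a(t)=\ell(t)\psi(t)$ satisfies
\[
a'+k(\nu-\rho'+ic)a=\ell h+(\pa_t\ell)\psi,\qquad\re(\nu-\rho'+ic)=-\eta .
\]
Therefore
\[
\frac d{dt}|a|^2\geq\eta k|a|^2-\frac C{\eta k}\big(\|g\|^2+\|y\|^2\big).
\]
Integrating in time, we obtain
\begin{equation}\label{e.a}
|a(t_-)|^2+k\int|a|^2\leq C_\eta\big(|a_+|^2+E\big).
\end{equation}

Next, we rewrite the equation for $\psi$ as
\[
\pa_t\psi+kM(e_1)\psi=h+k\big(\nu\Pi_++\rho'+iA_{U_\circ-U(t)}\big)\psi .
\]
As $|\ell_\circ\psi|\leq|a|+C\tau\|\psi\|$, the last term has norm at most $Ck(|a|+\tau\|\psi\|)$, with $C$ depending only on $U$. The condition at $t_-$ gives $\|\psi(t_-)\|\leq C|a(t_-)|$. For small $\tau$, estimates \eqref{e.modewise} and \eqref{e.a} yield
\begin{equation}\label{e.psimode}
k\int\|\psi\|^2\leq C_\eta\big(|a_+|^2+E\big).
\end{equation}

Now test \eqref{e.mode} with $L_k^{2\sigma}y$. We may assume that $|\rho'|\leq\nu/2$. Multiplication by $ikU$ is skew-symmetric. Since $U$ is smooth and $\pa_z\psi=y$, we also have, uniformly for $k\geq1$,
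\[
\|[L_k^\sigma,U]y\|\leq C\|L_k^{\sigma-1}y\|,\qquad\|L_k^\sigma(U'\psi)\|\leq C\big(k^\sigma\|\psi\|+\|L_k^{\sigma-1}y\|\big).
\]
Moreover, $y(t_-)$ is a multiple of the smooth function $\pa_zr(t_-)$. Using $L_k\geq k$ and Young's inequality, we see that the left side of \eqref{e.modeest} is at most
\[
C\Big(k^{2\sigma}|a(t_-)|^2+k^{2\sigma+1}\int\|\psi\|^2+\int\|L_k^\sigma y\|^2+\int\|L_k^{\sigma-1/2}g\|^2\Big).
\]
By \eqref{e.a} and \eqref{e.psimode}, this is bounded by the right side of \eqref{e.modeest} plus $C_\eta\int\|L_k^\sigma y\|^2$. The last term is absorbed for large $k$, because $\|L_k^\sigma y\|^2\leq k^{-1}\|L_k^{\sigma+1/2}y\|^2$.

It remains to prove existence. For fixed $k$, the equation is a bounded perturbation of $\pa_t+\nu L_k$. So it has a unique solution for each initial value $y(t_-)=b\,\pa_zr(t_-)$ with $b\in\Cb$. The map $b\mapsto a(t_+)$ is complex affine. It is injective by \eqref{e.modeest}, and hence it is onto.
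\end{proof}

\begin{proposition}\label{p.construct}
Let $\tau$ be small. For every $\delta>0$ there is a solution $V=(U+v)e_1$ of \eqref{PE}, smooth on $[t_-,t_+)\times\Tb^3$ and real analytic at time $t_-$, such that
\begin{equation}\label{e.small}
\sup_t\big(\|v\|_{C^1}+\|\pa_tv\|_{C^0}\big)\leq\delta,\qquad\lim_{t\uparrow t_+}\|\pa_1^2v(t)\|_{L^\infty}=\infty .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: Fixed point.} Fix $N\in\Nb$ with $2\pi N\geq k_*$. Let $X$ be the space of real functions $v(t,x_1,z)$, of period $1/N$ in $x_1$, such that
\[
e^{\rho\LL_0}ve_1\in C([t_-,t_+];\Hb^\sigma)\cap L^2(t_-,t_+;\Hb^{\sigma+1/2}).
\]
Since $\rho\geq0$, we have $e^{\rho|k|}\leq e^{\rho|k-k'|}e^{\rho|k'|}$. In two variables, functions in $H^{\sigma-1}$ have summable Fourier coefficients. Young's convolution inequality therefore gives
\[
\|e^{\rho\LL_0}Q(v,\tilde v)\|_{\sigma-1/2}\leq C\|e^{\rho\LL_0}v\|_{\sigma+1/2}\|e^{\rho\LL_0}\tilde v\|_\sigma+C\|e^{\rho\LL_0}v\|_\sigma\|e^{\rho\LL_0}\tilde v\|_{\sigma+1/2}.
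\]
So the left side has $L^2_t$ norm at most $C\|v\|_X\|\tilde v\|_X$.

Given $v\in X$, we solve the linear equation whose left side is that of \eqref{e.v} and whose source is $-\Pc Q(v,v)$. We do so mode by mode.
\begin{itemize}
\item For $k\in2\pi N\Nb$, $k>0$, we use Lemma~\ref{l.mode} with $a_+=\delta_1k^{-23/8}$.
\item The negative modes are the complex conjugates of the positive ones.
\item For $k=0$ the operator is $\pa_t+\nu|\pa_z|$, and we take zero data at $t_-$.
\end{itemize}
The series $\sum k^{2\sigma-23/4}=\sum k^{-5/4}$ converges. By \eqref{e.modeest}, the new function lies in $X$ and has norm at most $C(\delta_1+\|v\|_X^2)$. The corresponding bilinear bound holds for differences. For small $\delta_1>0$ the map is thus a contraction on a ball, and we obtain a solution of \eqref{e.v} with $\|v\|_X\leq C\delta_1$.

By \eqref{e.v}, $\|\pa_tv\|_{\sigma-1}\leq C\delta_1$. The first bound in \eqref{e.small} now follows from Sobolev embedding in two variables, if $\delta_1$ is small.

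\medskip
\noindent\textbf{Step 2: Smoothness before $t_+$.} For some bounded sequence $b_k$,
\[
v(t_-)=2\re\sum_{k>0}b_ke^{-\rho(t_-)k}e^{ikx_1}\,\pa_zr(t_-,z).
\]
This function is real analytic. Let $u=U+v$, and fix $t_1<t_+$. On $[t_-,t_1]$ the weight $\rho$ is bounded below by a positive number. So the following statement holds with $s=\sigma$:
\begin{equation}\label{e.boot}
\pa_1^ju\in L^\infty(t_-,t_1;H^s(\Tb^2))\quad\text{for all }j\geq0 .
\end{equation}

Assume \eqref{e.boot} for some $s\geq\sigma$. Then the divergence-free field $(u,w)$ belongs to $L^\infty_tH^s$. The vorticity $\omega=\pa_zu$ solves
\[
\pa_t\omega+u\pa_1\omega+w\pa_z\omega+\nu\LL_1\omega=0
\]
with smooth data. Since $s>2$, the Kato--Ponce estimate \cite{KP} in the form
\[
\|[(1-\Delta)^{s/2},b]\nabla\omega\|\leq C\|b\|_s\|\omega\|_s
\]
shows that this linear problem has a solution in $L^\infty_tH^s$. Solutions in $L^\infty_tH^1$ are unique by the $L^2$ energy estimate. Hence $u\in L^\infty_tH^{s+1}$.

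The inequality $\|\pa_1^ju\|_{s+1/2}^2\leq\|\pa_1^{2j}u\|_s\|u\|_{s+1}$ now gives \eqref{e.boot} with $s+1/2$. By induction $u$ is smooth in space, and by the equation it is smooth in time.

\medskip
\noindent\textbf{Step 3: Blowup.} Suppose that $\|\pa_1^2v(t)\|_{L^\infty}$ stays bounded along a sequence $t\uparrow t_+$. Since $v\in C_tH^\sigma$, it follows that $\pa_1^2v(t_+)\in L^\infty$. Then
\[
G(x_1)=-\ell(t_+)I\pa_1^2v(t_+,x_1,\cdot)
\]
is bounded. As $\rho(t_+)=0$, its Fourier coefficient at each positive $k\in2\pi N\Nb$ is $\delta_1k^{-7/8}$. Pair $G$ with the $l$-th Fej\'er kernel in the variable $Nx_1$, modulated so that its spectrum lies in $2\pi N[l,3l]$. This kernel has $L^1$ norm one and nonnegative coefficients with sum $l$. We get $\delta_1l^{1/8}\leq C\|G\|_{L^\infty}$ for all $l$, which is impossible.
\end{proof}

\subsection{Uniqueness across the threshold}

\begin{proposition}\label{p.unique}
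Let $\tau$ be small, and let $\delta\in(0,\tau)$ be small. Let $V^1$ be the solution from Proposition~\ref{p.construct}. If $V^2$ is a smooth solution on $[t_-,t_1]\times\Tb^3$, where $t_1<t_+$, and $V^2(t_-)=V^1(t_-)$, then $V^2=V^1$ on $[t_-,t_1]$.
\end{proposition}

\begin{proof}
In this proof, $C$ depends only on $U$ and $\chi$. The constant $C'$ may depend on both solutions and on the cutoff $\zeta$ below, but not on the large parameter $\lambda$.

Let $t_0$ be the largest time up to which the solutions agree, and suppose that $t_0<t_1$. Their time derivatives also agree at $t_0$. So there is $\theta\in(0,1/4)$ such that, on $[t_0,t_0+2\theta]\subset[t_-,t_1]$, the average $V=\frac12(V^1+V^2)$ satisfies
\begin{equation}\label{e.near}
\|V-Ue_1\|_{C^1}+\|\pa_t(V-Ue_1)\|_{C^0}\leq2\delta,\qquad\|V-U_\circ e_1\|_{C^1}\leq C\tau .
\end{equation}
Let $\zeta(t)$ be smooth, equal to one on $[t_0,t_0+\theta]$ and zero near $t_0+2\theta$. Put $d=V^1-V^2$ and $u=\zeta d$. By \eqref{e.diff}, $u$ solves \eqref{e.lin} with $\eps=0$ and $\|f\|\leq C'\|d\|$. Hence $\psi=-J^{-1}w(u)$ solves \eqref{e.psi} with $\|h\|\leq C'\|d\|$.

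\medskip
\noindent\textbf{Step 1: The unstable component.} Choose a smooth map $\pi=(\pi_1,\pi_2)$ from $S^1$ to the arc $\{\xi_1\geq1/2\}$ that is the identity on $\operatorname{supp}\chi$. The dispersion function of the profile $\pi_1(\xi)U(t)$ has the simple zero $\pi_1(\xi)c(t)$. By the implicit function theorem, a simple zero is a smooth function of the profile in $C^0$. So the profile $\pi(\xi)\cdot V(t,x,\cdot)$ has a nearby simple zero $\mathbf c(t,x,\xi)$, which is smooth. By \eqref{e.near},
\[
|\nabla_x\mathbf c|+|\pa_t\mathbf c-\pi_1(\xi)c'(t)|\leq C\delta,\qquad|\mathbf c|+|\pa_\xi\mathbf c|\leq C .
\]
With $\xi=k/|k|$, define the real symbols
\[
\mu=|k|(\im\mathbf c-\nu),\qquad\beta=|k|\re\mathbf c .
\]
Their Poisson bracket is at most $C\delta|k|$ in absolute value. For small $\delta$, we therefore have
\begin{equation}\label{e.bracket}
\pa_t\mu+\{\beta,\mu\}\geq b_0|k|,\qquad b_0=\tfrac18\im c'(0)>0 .
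\end{equation}

Let $\boldsymbol\ell(t,x,\xi)$ be $\chi(\xi)\xi_1^2$ times the functional of Lemma~\ref{l.spec} for the profile $\xi\cdot V(t,x,\cdot)$ and the zero $\mathbf c$. The factor $\xi_1^2$ makes it equal to $\chi\ell_\circ$ when $V=U_\circ e_1$. Thus
\begin{equation}\label{e.ell}
\|\boldsymbol\ell-\chi\ell_\circ\|\leq C\tau,\qquad\boldsymbol\ell\,|k|\big(\nu+iA_{\xi\cdot V}\big)=(i\beta-\mu)\,\boldsymbol\ell .
\end{equation}
Put $a=\Op(\boldsymbol\ell)\psi$, which is a scalar function of $(t,x)$. Let $G$ be the symmetric part of $\Op(\mu)$, and let $S$ be the skew-symmetric part of $\Op(i\beta)$. Apply $\Op(\boldsymbol\ell)$ to \eqref{e.psi}. By \eqref{e.ell} and Lemma~\ref{l.pdo}(a),
\begin{equation}\label{e.scalar}
\|\pa_ta+Sa-Ga\|\leq C'\|d\| .
\end{equation}

\medskip
\noindent\textbf{Step 2: A Carleman estimate.} Let $\varphi(t)=(t-t_0)-\frac12(t-t_0)^2$. On $[t_0,t_0+2\theta]$ we have $\frac12\leq\varphi'\leq1$ and $\varphi''=-1$. Integrals without limits are over this interval.

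The function $b=e^{-\lambda\varphi}a$ vanishes at both ends of the interval, and
\[
e^{-\lambda\varphi}(\pa_t+S-G)a=(\pa_t+S)b+(\lambda\varphi'-G)b .
\]
The first operator on the right is skew-symmetric, and the second is symmetric. We expand the square and keep only the cross term:
\[
\int e^{-2\lambda\varphi}\|(\pa_t+S-G)a\|^2\geq\int\big\langle\big(\lambda+\pa_tG+[S,G]\big)b,b\big\rangle .
\]
The operator $\pa_tG+[S,G]$ has principal symbol $\pa_t\mu+\{\beta,\mu\}$. By \eqref{e.bracket} and Lemma~\ref{l.pdo}(b), the right side is at least
\[
\int\Big((\lambda-C')\|b\|^2+\frac{b_0}2|b|_{1/2}^2\Big).
\]
Together with \eqref{e.scalar}, this gives, for large $\lambda$,
\begin{equation}\label{e.carleman}
\int e^{-2\lambda\varphi}|a|_{1/2}^2\leq C'\int e^{-2\lambda\varphi}\|d\|^2 .
\end{equation}

\medskip
\noindent\textbf{Step 3: The remaining components.} Using \eqref{e.M}, we write \eqref{e.psi} as
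\[
\pa_t\psi+\LL_0M(D)\psi=h+A_{U_\circ-V_1}\pa_1\psi-A_{V_2}\pa_2\psi+\nu\LL_0\big(\chi(D)\Pi_++\chi(-D)\Pi_-\big)\psi .
\]
Since $\psi$ is real, $\chi(-D)\Pi_-\psi$ is the conjugate of $\chi(D)\Pi_+\psi$. By \eqref{e.ell} and Lemma~\ref{l.pdo}(c),
\[
|\chi(D)\Pi_+\psi|_{1/2}\leq C|\chi(D)\ell_\circ\psi|_{1/2}\leq C|a|_{1/2}+C\tau|\psi|_{1/2}+C'\|\psi\| .
\]
Combining this with \eqref{e.near} and \eqref{e.mult}, we bound the right side of the equation in $|\cdot|_{-1/2}$ by
\[
C\tau|\psi|_{1/2}+C|a|_{1/2}+C'\|d\| .
\]
For small $\tau$, Lemma~\ref{l.semigroup} absorbs the first term. Since $u(t_0)=0$, the energy estimate \eqref{e.energy} then gives
\[
\|u(t)\|^2\leq C'\int_{t_0}^t\big(|a|_{1/2}^2+\|d\|^2\big).
\]
Multiply by $2\lambda\varphi'e^{-2\lambda\varphi}$, integrate in $t$, and exchange the order of integration. With \eqref{e.carleman}, we obtain
\[
\lambda\int e^{-2\lambda\varphi}\|u\|^2\leq C'\int e^{-2\lambda\varphi}\|d\|^2 .
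\]
On $[t_0,t_0+\theta]$ we have $u=d$, and $\varphi$ is increasing. Therefore, for $\lambda>C'$,
\[
(\lambda-C')\int_{t_0}^{t_0+\theta}\|d\|^2\leq C'\int_{t_0+\theta}^{t_0+2\theta}\|d\|^2 .
\]
Letting $\lambda\to\infty$ shows that $d=0$ on $[t_0,t_0+\theta]$. This contradicts the choice of $t_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.blowup}]
Fix $\tau$ small enough for Propositions~\ref{p.construct} and~\ref{p.unique}. We have $\Gamma(U(t_-)e_1)=\im c(t_-)<\nu$. Since $\Gamma$ is continuous, we can choose $\delta$ so small that Proposition~\ref{p.unique} applies and the solution of Proposition~\ref{p.construct} satisfies $\Gamma(V(t_-))<\nu$. Translating time by $\tau$ proves the theorem with $T=4\tau$.
\end{proof}

\section{Remarks on large data and on the remaining cases}\label{s.remarks}

Theorem~\ref{t.threshold}(1) has two consequences that can be checked without solving the dispersion relation.

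First, by Lemma~\ref{l.spec}(a), the problem is locally well-posed near every $V_0\in\Hb^m$ with
\[
\max_{x,z,z'}|V_0(x,z)-V_0(x,z')|<2\nu .
\]
No derivative of $V_0$ has to be small. The constant $2$ is optimal. Indeed, the smooth profiles $e^{-t|\pa_z|}\operatorname{sgn}\cos2\pi z$ have oscillation at most $2$, and their growth rates tend to $1$ as $t\downarrow0$. Theorem~\ref{t.threshold}(2) applies near suitable multiples of them.

Second, the profile $U=\cos2\pi z$ has $F_U(c)=c\,(c^2-1)^{-3/2}$, which does not vanish for $\im c>0$. Hence $\Gamma(V_0)=0$ for every field
\[
V_0=V^{\rm bt}(x)+V^{\rm bc}(x)\cos2\pi z,\qquad\nabla_h\cdot V^{\rm bt}=0 .
\]
So for every $\nu>0$, the problem is locally well-posed near all data in $\Hb^m$ that consist of a barotropic flow and one baroclinic mode, whatever their size.

Some cases are not settled here. Theorem~\ref{t.threshold} says nothing about individual data on the nowhere dense set $\{\Gamma=\nu\}$, and we have not tried to lower the regularity $m\geq4$. The singularity in Theorem~\ref{t.blowup} is in the second derivatives and arises from specially prepared data. We do not know whether it is stable, or whether the gradient can blow up from data with $\Gamma<\nu$. For dissipation of order $s\in(1,2)$, high frequencies are always damped and our construction does not apply. Global regularity in 3D remains open in that range.

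\appendix

\section{Auxiliary lemmas}\label{s.aux}

The first lemma collects classical facts about the hydrostatic Rayleigh equation. The bounds in (a) follow the argument of Howard \cite{How}, and the eigenfunction in (b) appears in \cite{Re}.

\begin{lemma}\label{l.spec}
Let $U$ be a bounded real function on $(0,1)$.
\begin{enumerate}
\item[(a)] Every zero $c$ of $F_U$ satisfies $|c|\leq\|U\|_{L^\infty}$ and $\im c\leq\frac12\osc U$. For $a,b\in\Rb$, we have $\gamma(aU+b)=|a|\gamma(U)$. On bounded subsets of $L^\infty$, $\gamma$ is continuous for the $L^1$ norm.
\item[(b)] If $U\in C^1[0,1]$, the nonreal spectrum of $A_U$ consists of the zeros of $F_U$ and their conjugates. At a zero $c$, the eigenspace is spanned by $r$, and $\ell A_U=c\ell$, where
\[
r(z)=(U(z)-c)\int_0^z\frac{dz'}{(U-c)^2},\qquad\ell\phi=\int_0^1\frac{U'\phi}{(U-c)^3}\,dz .
\]
Moreover $\ell r=\frac12F_U'(c)$. If the zero is simple, the eigenvalue is algebraically simple, and its spectral projection is $\phi\mapsto(\ell\phi/\ell r)\,r$.
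\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\mu$ be the probability measure proportional to $|U-c|^{-4}dz$. The equation $F_U(c)=0$ reads $\int(U-c^*)^2d\mu=0$. So $\re c$ is the mean of $U$ under $\mu$, and $(\im c)^2$ is its variance. Both bounds follow. The scaling property is immediate from the definition. Finally, $F_U$ is holomorphic and not identically zero, and
\begin{equation}\label{e.Fcont}
|F_U(c)-F_{\tilde U}(c)|\leq2(\im c)^{-3}\|U-\tilde U\|_{L^1}.
\end{equation}
Continuity follows from Hurwitz's theorem and the bound on $|c|$.

(b) The operator $A_U$ is real, and it is a compact perturbation of multiplication by $U$. By the Fredholm alternative, its nonreal spectrum consists of eigenvalues, and by the analytic Fredholm theorem they are isolated. The equation $A_U\phi=c\phi$ holds if and only if $\phi\in C^1$, $\phi(0)=\phi(1)=0$, and $(U-c)\phi'-U'\phi$ is constant. This means that $\phi$ is a multiple of $r$ and vanishes at $z=1$. A nonzero solution therefore exists exactly when $F_U(c)=0$.

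Since $-2U'(U-c)^{-3}=\pa_z(U-c)^{-2}$, integration by parts gives
\[
\ell(A_U-c)\phi=\int_0^1\frac{U'\phi}{(U-c)^2}\,dz-\int_0^1\frac{U'\phi-\overline{U'\phi}}{(U-c)^2}\,dz=\overline{U'\phi}\,F_U(c)=0 .
\]
Another integration by parts gives $\ell r=\int_0^1(U-c)^{-3}dz=\frac12F_U'(c)$. If this number is not zero, then $r$ is not in the range of $A_U-c$, and the last assertions follow.
\end{proof}

For a function $M$ on $S^1$, we write $M(D)$ for the horizontal Fourier multiplier with symbol $M(k/|k|)$. It is set to zero at $k=0$.

\begin{lemma}\label{l.semigroup}
Let $\mathcal M$ be a compact set of bounded operators on $H$, each with spectrum in $\{\re\lambda>0\}$. There is $K$ with the following property. If $M:S^1\to\mathcal M$, $\eps\geq0$ and $\pa_t\phi+\LL_0M(D)\phi-\eps\Delta_h\phi=g$, then for $k\neq0$
\begin{equation}\label{e.modewise}
|k|\int_0^t\|\widehat\phi_k\|^2\leq K\Big(\|\widehat\phi_k(0)\|^2+|k|^{-1}\int_0^t\|\widehat g_k\|^2\Big),
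\end{equation}
and
\[
\int_0^t|\phi|_{1/2}^2\leq K\Big(\|\phi(0)\|^2+\int_0^t\big(|g|_{-1/2}^2+\|\phi\|^2\big)\Big).
\]
\end{lemma}

\begin{proof}
For each $M\in\mathcal M$, the spectral radius formula gives $s>0$ with $\|e^{-sM}\|<1/2$. This inequality persists near $M$. By compactness, there is $b>0$ such that $\|e^{-sM}\|\leq Ce^{-bs}$ for all $M\in\mathcal M$ and $s\geq0$. The propagator of the $k$-th mode thus has norm at most $Ce^{-b|k|t}$. Duhamel's formula and Young's inequality in time give \eqref{e.modewise}. Summing over $k$ gives the second estimate.
\end{proof}

The next lemma is standard; see \cite[Section 18.1]{Ho}. We consider symbols $p(x,k)$ that are smooth for $k\neq0$ and homogeneous in $k$, with values in the bounded operators between two Hilbert spaces. We set
\[
\Op(p)\phi=\sum_{k\neq0}p(x,k)\widehat\phi_ke^{ik\cdot x}.
\]
The constants below depend on finitely many derivatives of the symbols.

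\begin{lemma}\label{l.pdo}
\begin{enumerate}
\item[(a)] A symbol of degree $l$ defines an operator of order $l$. Up to operators of one order less, $\Op(p)\Op(q)$ equals $\Op(pq)$, and the adjoint of $\Op(p)$ is the operator of the adjoint symbol. The commutator of two classical pseudodifferential operators with scalar principal symbols $p$ and $q$, acting on scalar functions, has principal symbol $-i\{p,q\}$.
\item[(b)] If $p$ is scalar of degree one and $p\geq b_0|k|$ with $b_0>0$, then $\re\langle\Op(p)\phi,\phi\rangle\geq\frac{b_0}2|\phi|_{1/2}^2-C\|\phi\|^2$.
\item[(c)] If $p$ has degree zero, then $|\Op(p)\phi|_{1/2}\leq2\sup\|p\|\,|\phi|_{1/2}+C\|\phi\|$.
\end{enumerate}
\end{lemma}

\section{Commutator estimates}\label{s.comm}

Write $\langle k\rangle=(1+|k|^2)^{1/2}$. For a function $B$ on $\Tb^2$ with values in the bounded operators on $H$, let
\[
[B]_1=\sum_k\langle k\rangle\|\widehat B_k\| .
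\]
If $V\in H^4(\Tb^3)$, its first and second derivatives have summable Fourier coefficients. So $[B]_1\leq C\|V\|_4$ when $B$ is $A_{V_j}$, or multiplication by $V_j$ or $\pa_zV_j$.

\begin{lemma}\label{l.comm}
The operators $[\LL_0,B]$, $[J^{1/2},B]$, $[J^{-1/2},B]J$ and $[J^{-1}\pa_j,B]J$ have norm at most $C[B]_1$ on $L^2(\Tb^2;H)$. Consequently,
\begin{equation}\label{e.mult}
\max\big(|B\phi|_{1/2},\ |B\pa_j\phi|_{-1/2}\big)\leq\sup_x\|B(x)\|\,|\phi|_{1/2}+C[B]_1\|\phi\| .
\end{equation}
\end{lemma}

\begin{proof}
The commutator $[q(D),B]$ has kernel $(q(k)-q(k'))\widehat B_{k-k'}$ in Fourier variables. For $q=|k|$ and $q=\langle k\rangle^{1/2}$, we have $|q(k)-q(k')|\leq|k-k'|$. For $q=\langle k\rangle^{-1/2}$ and $q=k_j/\langle k\rangle$, we have
\[
|q(k)-q(k')|\,\langle k'\rangle\leq C|k-k'| .
\]
This follows from the mean value theorem if $|k-k'|\leq\langle k'\rangle/2$, and from the boundedness of $q$ otherwise. Young's convolution inequality gives the four operator bounds. Commuting $J^{\pm1/2}$ with $B$ gives \eqref{e.mult}.
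\end{proof}

\begin{lemma}\label{l.reduced}
Let $V\in L^\infty(0,T;\Hb^4)$ have norm at most $R$, and let $f\in L^2(0,T;L^2)$ be even in $z$. Let $u\in L^\infty(0,T;\Hb^0)$ solve \eqref{e.lin}, with $\pa_zu\in L^2(0,T;L^2)$ if $\eps>0$. Then $\psi=-J^{-1}w(u)$ satisfies \eqref{e.psi}.
\end{lemma}

\begin{proof}
Let $\Rc u=J^{-1}\nabla_h\cdot u$, so that $\psi=I\Rc u$ and $\pa_z\psi=\Rc u$. We apply $I\Rc$ to each term of \eqref{e.lin}, noting that $I\Rc\Pc=I\Rc$. We write $\simeq$ for equality up to a term whose $L^2$ norm is at most $C_R\|u\|$, and we sum over $j=1,2$. It is enough to treat smooth $u$, since each identity below extends by continuity to $u\in\Hb^0$ in the sense of distributions.

For the dissipation, the symbol of $\LL_\kappa-\LL_0$ lies between $0$ and $|n|$. The operator $I$ gains a factor $|n|^{-1}$ on even functions. Hence
\[
I\Rc\LL_\kappa u\simeq\LL_0\psi,\qquad I\Rc\Delta u=\Delta_h\psi+\Rc\pa_zu .
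\]
For vertical transport, $w(V)$ vanishes at $z=0$ and $z=1$. Therefore
\[
I\Rc\big(w(V)\pa_zu\big)=\Rc\Big(w(V)u+I\big((\nabla_h\cdot V)u\big)\Big)\simeq0 .
\]
For horizontal transport, Lemma~\ref{l.comm} and integration by parts in $z$ give
\[
I\Rc(V_j\pa_ju)\simeq I(V_j\pa_z\pa_j\psi)=V_j\pa_j\psi-I(\pa_zV_j\,\pa_j\psi).
\]
For the last term we use $w(u)=-J\psi$ and Lemma~\ref{l.comm} once more:
\[
I\Rc\big(w(u)\pa_zV\big)=-IJ^{-1}\pa_j(\pa_zV_j\,J\psi)\simeq-I(\pa_zV_j\,\pa_j\psi).
\]
By \eqref{e.A}, the last two displays add up to $A_{V_j}\pa_j\psi$. Since $\|I\Rc f\|\leq C\|f\|$ and $\|\Rc\pa_zu\|\leq\|\pa_zu\|$, we obtain \eqref{e.psi}.
\end{proof}

\end{document}
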